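# Exact size of tests for the rank of a fixed signal matrix when the noise variance is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of components in a noisy data matrix is commonly chosen by comparing the next sample eigenvalue with the sum of those that remain. For a test of rank $k$, critical values are taken from a pure noise matrix with $k$ fewer rows and columns. This calibration, proposed for two-way tables in the 1980s and now widely used as a parametric bootstrap, is derived in a limit where all $k$ components are infinitely strong. We prove that it is valid in finite samples for every fixed signal of rank at most $k$, however weak, under Gaussian noise of unknown variance. All ratios of the trailing eigenvalues are jointly stochastically dominated by those of the smaller noise matrix, and the bound is sharp. This gives the exact size of the usual scale-invariant rank tests. The proof shows that, conditional on the sample eigenvalues, the expected overlaps of the eigenvectors with the signal subspace are decreasing. The bound holds even though the null distribution is not, in general, monotone in the strength of the signal.

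**Keywords:** noncentral Wishart distribution, multiplicative interaction, weak factors, least favourable distribution

## 1 Introduction

Many analyses model a data matrix as a low-rank signal plus noise, and begin by deciding on the rank. Examples include multiplicative interaction models for crop variety trials, principal components analysis, and factor models for panel data. Often there is no replication, so the noise variance must be estimated from the same eigenvalues that are being tested.

Johnson and Graybill (1972) tested for a first component using the ratio of the largest eigenvalue to the trace, which is pivotal under the null hypothesis. Later components are harder. When testing rank $k\ge1$, the null distribution of the corresponding ratio depends on the unknown strengths of the first $k$ components (Hegemann and Johnson, 1976).

Marasinghe (1985) and Schott (1986) proposed using the Johnson–Graybill critical values for a table with $k$ fewer rows and columns. These are correct in the limit where the first $k$ components grow without bound. The simple parametric bootstrap of Forkman and Piepho (2014) samples from the same limiting distribution. For components of finite strength, the support for this practice has come from simulation. To our knowledge, no proof that it controls the type I error has been given.

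Finite-sample results are available when the noise level is known or independently estimated. Eigenvalue interlacing then bounds any statistic that increases with each trailing eigenvalue; see Schott (1984) for this argument in multivariate analysis of variance. Choi, Taylor and Tibshirani (2017) construct conditional tests for a known variance, and substitute an estimate when it is unknown. Interlacing does not resolve the problem for ratios, because it bounds the numerator and the denominator in the same direction.

In this paper, we show that the limiting critical values are valid for all dimensions, all ranks, all levels and all signals. They are also the smallest fixed critical values with this property. The result covers every scale-invariant statistic that increases with the ratios of consecutive trailing eigenvalues.

An obvious strategy would be to show that these ratios increase as the signal is scaled up. We prove that this is false in general. Instead, we stretch the data along the signal subspace, scaling the noise in that subspace together with the signal. Along this path, each log eigenvalue moves at a speed proportional to the overlap of its eigenvector with the subspace. The overlaps are not ordered in any given sample, but we show that their conditional expectations given the eigenvalues are.

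Two ingredients come from earlier work. The equation for the overlaps under added Brownian noise is the first-order case of the eigenvector moment flow of Bourgade and Yau (2017), which builds on the eigenvector diffusions of Bru (1989). Our criterion for this equation to preserve order is the usual one for monotone Markov chains (Keilson and Kester, 1977). We derive what we need of both.

We use the following notation. A prime denotes transposition, $[p]=\{1,\ldots,p\}$, and $s_a(M)$ is the $a$-th largest singular value of $M$. The spectral norm is $\Vert\cdot\Vert$, and $W_q(\nu)$ is the $q$-dimensional Wishart distribution with $\nu$ degrees of freedom and identity scale matrix. Proofs of the theorems are given in the Supplementary Material.

## 2 Signal-plus-noise model and test statistics

### 2.1 A fixed signal of unknown strength

We observe a $p\times n$ matrix $Y$. Transposing if necessary, we take $p\le n$.

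**Assumption 1 (Gaussian noise).** *$Y=M+\sigma Z$, where $M$ is an unknown fixed matrix, $\sigma>0$ is unknown, and $Z$ has independent $N(0,1)$ entries. We also observe a residual sum of squares $R\sim\sigma^2\chi^2_d$, independent of $Y$, where $d\ge0$.*

The case of main interest is $d=0$, in which $R=0$ and there is no separate information on $\sigma$. For $0\le k\le p-2$, the null hypothesis is

$$\mathcal H_k:\ \operatorname{rank}(M)\le k .$$

The nonzero singular values of $M$ are unrestricted. They may be tied or arbitrarily small.

Let $\ell=(\ell_1,\ldots,\ell_p)$ be the eigenvalues of $YY'$ in decreasing order, and let $\psi_1,\ldots,\psi_p$ be unit eigenvectors. The eigenvalues are almost surely distinct and positive. Write

$$q=p-k,\qquad \nu=n-k,\qquad \ell^{(k)}=(\ell_{k+1},\ldots,\ell_p).$$

Let $w=(w_1,\ldots,w_q)$ be the decreasing eigenvalues of a $W_q(\nu)$ matrix.

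### 2.2 Ratio-monotone statistics

For decreasing vectors $x,y\in(0,\infty)^q$, write $x\preceq y$ if

$$\frac{x_j}{x_{j+1}}\le\frac{y_j}{y_{j+1}}\ \text{ for all } j\in[q-1],\qquad\text{and}\qquad x_q\le y_q .\tag{1}$$

We consider tests that reject $\mathcal H_k$ for large values of $T(\ell^{(k)},R)$.

**Assumption 2 (ratio-monotone statistic).** *The function $T(x,r)$ is continuous, and (i) $T(cx,cr)=T(x,r)$ for all $c>0$; (ii) $T(x,r)\le T(y,r)$ whenever $x\preceq y$.*

Assumption 2 holds for each of

$$T_1=\frac{x_1}{\sum_jx_j+r},\qquad T_2=\frac{\sum_jx_j}{(\prod_jx_j)^{1/q}},\qquad T_3=\frac{\sum_jx_j^2}{(\sum_jx_j)^2},\qquad T_4=\max_{j\le j_0}\frac{x_j}{x_{j+1}},$$

where $j_0\in[q-1]$. With $r=0$, $T_1$ is the Johnson–Graybill statistic. The statistics $T_2$ and $T_3$ are those of Bartlett (1950) and John (1971), and $T_4$ uses the ratios of Ahn and Horenstein (2013).

Condition (ii) is immediate for $T_4$. It holds for $T_1$ because $1/T_1=\sum_jx_j/x_1+r/x_1$. For $T_2$ and $T_3$, note that (1) makes $y_j/x_j$ nonincreasing in $j$. Hence, for each $m<q$,

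$$\frac{\sum_{j\le m}y_j}{\sum_{j\le m}x_j}\ \ge\ \frac{y_m}{x_m}\ \ge\ \frac{\sum_{j>m}y_j}{\sum_{j>m}x_j}.$$

Thus $y/\sum_j y_j$ majorises $x/\sum_j x_j$. It follows that every continuous Schur-convex function of the normalised eigenvalues satisfies Assumption 2.

### 2.3 Example: multiplicative interaction in a two-way table

Consider an $I\times J$ table with entries

$$y_{ij}=\mu+a_i+b_j+\sum_{m=1}^k\theta_m u_{im}v_{jm}+\varepsilon_{ij},$$

where the errors are independent $N(0,\sigma^2)$ and all other terms are fixed. This is the additive main effects and multiplicative interaction (AMMI) model.

Applying orthonormal contrasts to the rows and columns removes the main effects. The resulting $(I-1)\times(J-1)$ matrix satisfies Assumption 1 and $\mathcal H_k$, and has the same nonzero singular values as the doubly centred table. If the entries are means of equally replicated cells, the rescaled within-cell sum of squares supplies $R$.

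## 3 Inference on the rank with weak components

### 3.1 Conditional overlaps with the signal subspace

Let $P$ be an orthogonal projection on $\mathbb R^p$ whose range contains the columns of $M$. The overlap of the $a$-th eigenvector with this subspace is $h_a=\psi_a'P\psi_a$.

**Theorem 1 (ordered conditional overlaps).** *Under Assumption 1, if $PM=M$, then almost surely*

$$\mathbb E[h_1\mid\ell]\ \ge\ \mathbb E[h_2\mid\ell]\ \ge\ \cdots\ \ge\ \mathbb E[h_p\mid\ell].$$

The ordering holds throughout the spectrum. We need it among the trailing eigenvectors, which would usually be regarded as noise.

### 3.2 The least favourable null distribution

Take $\sigma=1$, and let $P$ have rank $k$. For $t\ge0$, consider the stretched data

$$Y_t=e^{tP}Y=e^tPY+(I-P)Y .$$

Three facts drive the argument.

1. Each log ratio $\log(\ell_a/\ell_{a+1})$ has derivative $2(h_a-h_{a+1})$ along this path.
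2. The extra noise created by stretching lies in the range of $P$. It can be treated as part of the signal, so Theorem 1 applies at every $t$.
3. As $t\to\infty$, the trailing eigenvalues converge to those of a Schur complement whose distribution is exactly $W_q(\nu)$.

**Theorem 2 (least favourable distribution).** *Suppose that Assumption 1 and $\mathcal H_k$ hold.*

*(i) The vectors $\ell^{(k)}$ and $w$ can be constructed on one probability space so that $\ell^{(k)}/\sigma^2\preceq w$ almost surely.*

*(ii) If $k\ge1$ and $s_k(M)/\sigma\to\infty$ with $p$ and $n$ fixed, then $\ell^{(k)}/\sigma^2$ converges in distribution to $w$.*

For $k=0$ the two distributions coincide. Part (ii) is the limit behind the proposals of Marasinghe (1985) and Schott (1986), and we include a proof for completeness. Part (i) is our main result. It strengthens the interlacing bound $\ell_{k+j}/\sigma^2\le w_j$ to a simultaneous bound on all ratios.

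### 3.3 Exact size

Let $T^\star=T(w,R^\star)$, where $R^\star\sim\chi^2_d$ is independent of $w$. The distribution of $T^\star$ involves no unknown parameters.

**Theorem 3 (exact size).** *Suppose that Assumptions 1 and 2 hold.*

*(i) For every $c\in\mathbb R$,*

$$\sup_{\operatorname{rank}(M)\le k,\ \sigma>0}\ \mathbb P\big(T(\ell^{(k)},R)>c\big)=\mathbb P(T^\star>c).$$

*(ii) Let $T^\star_1,\ldots,T^\star_N$ be independent copies of $T^\star$, independent of the data. Under $\mathcal H_k$, the Monte Carlo p-value*

$$\hat p_k=\frac{1+\#\{b:\ T^\star_b\ge T(\ell^{(k)},R)\}}{N+1}$$

*satisfies $\mathbb P(\hat p_k\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.*

*(iii) Test $\mathcal H_0,\ldots,\mathcal H_{p-2}$ in order, each at level $\alpha$ using (i) or (ii). Let $\hat k$ be the index of the first hypothesis not rejected, with $\hat k=p-1$ if all are rejected. Then $\mathbb P(\hat k>\operatorname{rank}(M))\le\alpha$ for every $M$ and $\sigma$.*

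By (i), a fixed critical value is valid over $\mathcal H_k$ if and only if it is valid for $T^\star$. By (iii), $\hat k$ is a lower confidence bound for the rank.

### 3.4 Stronger signals need not give larger ratios

Theorem 2 might suggest that the trailing ratios increase with the strength of the signal. The next result rules this out. Let $J_k$ be the $p\times n$ matrix whose first $k$ diagonal entries are one and whose other entries are zero.

**Theorem 4 (failure of monotonicity).** *Suppose that Assumption 1 holds and $k(n+p+1)>np+2$. For all sufficiently small $\tau>0$, the expectation of $\ell_{k+2}/\ell_{k+1}$ is strictly larger at $M=\tau\sigma J_k$ than at $M=0$.*

The condition holds, for example, when $p=n=5$ and $k=3$. In that case $\ell_{k+1}/\ell_{k+2}$ is not stochastically increasing in $\tau$, although the limit $\tau\to\infty$ dominates every finite $\tau$.

## 4 Applications

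### 4.1 Two-way tables

In the model of Section 2.3 without replication, $T_1^\star$ has the null distribution of the Johnson–Graybill statistic for an $(I-k)\times(J-k)$ table. Theorem 3(i) therefore shows that the Marasinghe–Schott test has size exactly $\alpha$. Theorem 3(ii) establishes the validity of the simple parametric bootstrap of Forkman and Piepho (2014), with the usual addition of one to the numerator and denominator of the p-value.

When $q=2$, the critical value is explicit. The statistic $4w_1w_2/(w_1+w_2)^2$ has distribution function $v^{(\nu-1)/2}$ on $[0,1]$, so the test rejects when

$$\frac{\ell_{p-1}}{\ell_{p-1}+\ell_p}>\frac{1+\sqrt{1-\alpha^{2/(\nu-1)}}}{2}.$$

For a third interaction term in a $5\times9$ table, we have $k=2$ and $\nu=6$. The 5 percent critical value is $0.918$, and it is valid whatever the sizes of the first two terms.

### 4.2 Factor models in large dimensions

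Suppose that $M=\Lambda F'$, with $k$ factors and loadings that are jointly independent of the noise. Conditioning on $M$ shows that the type I error bounds in Theorem 3 continue to hold. The factors may be non-Gaussian, serially dependent or trending.

Any approximation for $T^\star$ also becomes an approximation for the size. Take $d=0$, and let $q,\nu\to\infty$ with $\nu/q$ converging to a finite limit. Define

$$\mu_{q\nu}=(\sqrt{\nu-1}+\sqrt q)^2,\qquad \varsigma_{q\nu}=(\sqrt{\nu-1}+\sqrt q)\big((\nu-1)^{-1/2}+q^{-1/2}\big)^{1/3}.$$

By Johnstone (2001, Theorem 1.1), $(w_1-\mu_{q\nu})/\varsigma_{q\nu}$ converges to the Tracy–Widom law of order one. The same holds with $q\nu T_1^\star$ in place of $w_1$, because $\sum_jw_j/(q\nu)=1+O_P(\nu^{-1})$ and $\mu_{q\nu}/\varsigma_{q\nu}=O(\nu^{2/3})$.

Hence, by Theorem 3(i), comparing $(q\nu T_1-\mu_{q\nu})/\varsigma_{q\nu}$ with the upper $\alpha$ Tracy–Widom quantile gives a test whose size tends to $\alpha$. This requires no condition on the growth of $k$ or on the strengths of the factors.

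## 5 Conclusion

Critical values derived for infinitely strong components are valid for every signal of the hypothesised rank, without knowledge of the noise variance. This justifies, in finite samples, the standard stepwise tests for multiplicative interaction and their bootstrap versions.

The results require independent Gaussian noise with a common variance. They do not cover statistics formed from ratios of eigenvalue differences, such as that of Onatski (2009), which do not satisfy Assumption 2.

---

# Supplementary Material

## A Preparatory lemmata

### A.1 Notation

Dividing $Y$ by $\sigma$ and $R$ by $\sigma^2$, we take $\sigma=1$ throughout.

Let $\mathcal Y$ be the open set of $p\times n$ matrices $Y$ for which $YY'$ has distinct eigenvalues. On $\mathcal Y$, the eigenvalues $\ell_a(Y)$ and the projections $\Psi_a(Y)=\psi_a\psi_a'$ are smooth.

A scalar function $G$ is *invariant* if $G(UYV')=G(Y)$ for all orthogonal $U$ and $V$. A $p\times p$ matrix function $F$ is *equivariant* if $F(UYV')=UF(Y)U'$. Each $\Psi_a$ is equivariant.

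Write $\partial_{ij}$ for differentiation in the $(i,j)$-th entry of $Y$, and let $\Delta=\sum_{i,j}\partial_{ij}^2$. For $Y\in\mathcal Y$, define the symmetric $p\times p$ matrix $K(Y)$ by

$$K_{ab}=\frac{\ell_a+\ell_b}{(\ell_a-\ell_b)^2}\quad(a\ne b),\qquad K_{aa}=-\sum_{b\ne a}K_{ab}.$$

### A.2 Distinct eigenvalues along Brownian paths

**Lemma 1.** *Let $\mathcal B_s$ be a standard $p\times n$ matrix Brownian motion, and let $X_0\in\mathcal Y$. Almost surely, $X_0+\mathcal B_s\in\mathcal Y$ for all $s\ge0$.*

*Proof.* The complement of $\mathcal Y$ is a real algebraic set. Each of its points can be written as $UDV'$, where $U$ is orthogonal, $V$ is $n\times p$ with orthonormal columns, and $D$ is diagonal with two equal entries. Such triples have dimension $np-1$. Rotating the two corresponding columns of $U$ and $V$ together leaves $UDV'$ unchanged, so the complement has dimension at most $np-2$. It is therefore a finite union of smooth submanifolds of codimension at least two, and Brownian motion almost surely does not hit these. $\square$

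### A.3 Derivatives of the spectral projections

**Lemma 2.** *On $\mathcal Y$, for each $a\in[p]$:*

*(i) $\tfrac12\Delta\Psi_a=\sum_bK_{ab}\Psi_b$;*

*(ii) $\sum_{i,j}(\partial_{ij}G)(\partial_{ij}\Psi_a)=0$ for every smooth invariant $G$.*

*Proof.* The map $Y\mapsto UYV'$ is a linear isometry. It therefore suffices to check both identities at $Y=(D\ \ 0)$, where $D=\operatorname{diag}(\ell_1^{1/2},\ldots,\ell_p^{1/2})$. At this point $\Psi_b=e_be_b'$.

For (i), let $E_{ij}$ be the matrix with a single unit entry in position $(i,j)$. Then

$$(Y+\epsilon E_{ij})(Y+\epsilon E_{ij})'=D^2+\epsilon S_{ij}+\epsilon^2e_ie_i',$$

where $S_{ij}=\ell_j^{1/2}(e_ie_j'+e_je_i')$ for $j\le p$, and $S_{ij}=0$ for $j>p$.

Put $\rho_b=(z-\ell_b)^{-1}$ and $\mathcal R=\operatorname{diag}(\rho_1,\ldots,\rho_p)$. The projection $\Psi_a$ is the integral of the resolvent over a small circle around $\ell_a$, divided by $2\pi\mathrm i$. Summing the coefficients of $\epsilon^2$ over $(i,j)$ gives

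$$\tfrac12\Delta\Psi_a=\operatorname*{Res}_{z=\ell_a}\Big(n\mathcal R^2+\sum_{i,j}\mathcal RS_{ij}\mathcal RS_{ij}\mathcal R\Big).$$

The first term has zero residue. For distinct $i,j\le p$,

$$S_{ij}\mathcal RS_{ij}=\ell_j(\rho_je_ie_i'+\rho_ie_je_j'),\qquad S_{ii}\mathcal RS_{ii}=4\ell_i\rho_ie_ie_i'.$$

Hence the second term is diagonal, with $b$-th entry

$$4\ell_b\rho_b^3+\rho_b^2\sum_{c\ne b}(\ell_b+\ell_c)\rho_c .$$

Its residue at $\ell_a$ is $K_{ab}$ when $b\ne a$, and $-\sum_{c\ne a}K_{ac}$ when $b=a$. This proves (i).

For (ii), changing the signs of row $i$ and column $i$ fixes $Y$, and maps $E_{ij}$ to $-E_{ij}$ for $j\ne i$. Thus $\partial_{ij}G=0$ for $j\ne i$. A perturbation along $E_{ii}$ keeps $YY'$ diagonal, so $\partial_{ii}\Psi_a=0$. Every term in the sum vanishes. $\square$

### A.4 Preservation of order

**Lemma 3.** *Let $X_s$, $s\in[0,1]$, be a continuous path in $\mathcal Y$. Let $\Pi_s$ solve $\dot\Pi_s=\Pi_sK(X_s)$, with $\Pi_0=I$. Then:*

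*(i) $\Pi_s$ is a stochastic matrix;*

*(ii) if a row vector $x$ has nonincreasing entries, so does $x\Pi_s$.*

*Proof.* A linear system whose coefficient matrix is continuous and has nonnegative off-diagonal entries preserves nonnegativity. To see this, add a constant multiple of the identity to make all coefficients nonnegative, which multiplies the solution by a positive scalar, and expand in a Picard series. Part (i) follows, since the rows of $K$ sum to zero.

For (ii), write $x(s)=x\Pi_s$. By the symmetry of $K$,

$$\dot x_a=\sum_{b\ne a}K_{ab}(x_b-x_a).$$

Let $\delta_m=x_m-x_{m+1}$ for $m\in[p-1]$. Expressing each difference $x_b-x_a$ as a telescoping sum gives $\dot\delta_m=\sum_jC_{mj}\delta_j$, where

$$C_{mj}=\sum_{b\le j}(K_{mb}-K_{m+1,b})\quad(j<m),\qquad C_{mj}=\sum_{b>j}(K_{m+1,b}-K_{mb})\quad(j>m).$$

For $u>v\ge0$, the function $(u+v)/(u-v)^2$ has partial derivatives

$$-\frac{u+3v}{(u-v)^3}<0\ \text{ in }u,\qquad \frac{3u+v}{(u-v)^3}>0\ \text{ in }v .$$

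Hence $K_{mb}\ge K_{m+1,b}$ for $b<m$, and $K_{m+1,b}\ge K_{mb}$ for $b>m+1$. The off-diagonal entries of $C$ are nonnegative, so $\delta(0)\ge0$ implies $\delta(s)\ge0$. $\square$

### A.5 The Schur complement

**Lemma 4.** *Suppose that $k\ge1$ and the last $q$ rows of $M$ are zero. Let $Y_{(1)}$ and $Y_{(2)}$ be the first $k$ and last $q$ rows of $Y$. Define*

$$S_1=Y_{(1)}Y_{(1)}',\qquad A=S_1^{-1}Y_{(1)}Y_{(2)}',\qquad W=Y_{(2)}\big(I-Y_{(1)}'S_1^{-1}Y_{(1)}\big)Y_{(2)}'.$$

*Then $W\sim W_q(\nu)$, and*

$$(YY')^{-1}=\begin{pmatrix}S_1^{-1}&0\\0&0\end{pmatrix}+\begin{pmatrix}-A\\ I\end{pmatrix}W^{-1}\begin{pmatrix}-A'&I\end{pmatrix}.\tag{S.1}$$

*Proof.* Given $Y_{(1)}$, the entries of $Y_{(2)}$ are independent standard normal, and $I-Y_{(1)}'S_1^{-1}Y_{(1)}$ is a projection of rank $n-k$. This gives the distribution of $W$. Equation (S.1) is the block inversion formula. $\square$

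## B Proof of Theorem 1: ordered conditional overlaps

Fix $m\in[p-1]$ and a bounded continuous function $\varphi\ge0$ on $\mathbb R^p$. It suffices to show that

$$\mathbb E\big[\varphi(\ell)(h_m-h_{m+1})\big]\ge0 .\tag{S.2}$$

Indeed, a finite signed Borel measure that integrates all such $\varphi$ nonnegatively is itself nonnegative.

**Step 1: a parabolic system.** Define

$$F(0,X)=\varphi(\ell(X))\{\Psi_m(X)-\Psi_{m+1}(X)\}$$

on $\mathcal Y$, and set it to zero elsewhere. For $s>0$, let $F(s,X)=\mathbb E[F(0,X+\sqrt s\,Z)]$. This function is bounded, smooth and equivariant, and solves $\partial_sF=\tfrac12\Delta F$.

A matrix $X=(D\ \ 0)$ with $D$ diagonal is unchanged when the same sign changes are applied to its rows and its first $p$ columns. By equivariance, $F(s,X)$ then commutes with every diagonal sign matrix, so it is diagonal. Consequently, on $\mathcal Y$,

$$F(s,X)=\sum_bG_b(s,X)\Psi_b(X),\qquad G_b=\operatorname{tr}(F\Psi_b).$$

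Each $G_b$ is bounded and invariant, and is smooth for $s>0$.

Substitute this expansion into the heat equation. The cross terms vanish by Lemma 2(ii). By Lemma 2(i) and the symmetry of $K$, the column vector $G=(G_1,\ldots,G_p)'$ satisfies

$$\partial_sG=\tfrac12\Delta G+KG,\qquad G(0,X)=\varphi(\ell(X))(e_m-e_{m+1}).\tag{S.3}$$

**Step 2: a probabilistic representation.** Let $X_0\in\mathcal Y$ and $X_s=X_0+\mathcal B_s$. By Lemma 1, the path stays in $\mathcal Y$, so the adapted process $\Pi_s$ of Lemma 3 is well defined.

By Itô's formula, the drift of $\Pi_sG(1-s,X_s)$ is

$$\Pi_s\big(KG-\partial_sG+\tfrac12\Delta G\big),$$

which is zero by (S.3). This process is therefore a local martingale on $[0,1)$. It is bounded by Lemma 3(i), and hence is a martingale.

As $s\uparrow1$, we have $G(1-s,X_s)\to G(0,X_1)$ almost surely, because $F(0,\cdot)$ is bounded and is continuous at $X_1\in\mathcal Y$. Thus

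$$G(1,X_0)=\mathbb E\big[\varphi(\ell(X_1))\,\Pi_1(e_m-e_{m+1})\big].$$

Let $x$ be the row vector with entries $x_b=\operatorname{tr}\{P\Psi_b(X_0)\}$. Then

$$\operatorname{tr}\{PF(1,X_0)\}=xG(1,X_0)=\mathbb E\big[\varphi(\ell(X_1))\{(x\Pi_1)_m-(x\Pi_1)_{m+1}\}\big].\tag{S.4}$$

By Lemma 3(ii), this is nonnegative whenever $x$ is nonincreasing.

**Step 3: starting from the signal.** Let $\kappa$ be the rank of $P$. Since $PM=M$, there is a singular value decomposition

$$M=\sum_{a=1}^ps_a(M)\,u_av_a'$$

in which $u_1,\ldots,u_\kappa$ span the range of $P$. For $\epsilon>0$, put

$$X_0^\epsilon=\sum_{a=1}^p\{s_a(M)+\epsilon(p+1-a)\}\,u_av_a' .$$

Then $X_0^\epsilon\in\mathcal Y$. The corresponding vector $x$ has entries $x_b=1\{b\le\kappa\}$, so it is nonincreasing. By (S.4), $\operatorname{tr}\{PF(1,X_0^\epsilon)\}\ge0$.

The function $F(1,\cdot)$ is continuous on all $p\times n$ matrices. Letting $\epsilon\downarrow0$ gives $\operatorname{tr}\{PF(1,M)\}\ge0$, which is (S.2). $\square$

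## C Proof of Theorem 2: least favourable distribution

The case $k=0$ is trivial, so let $k\ge1$. Multiplying $Y$ on the left by a fixed orthogonal matrix, we may assume that the last $q$ rows of $M$ are zero. Let $P=\operatorname{diag}(I_k,0)$ and $Y_t=e^{tP}Y$.

For a decreasing vector $x\in(0,\infty)^q$, define

$$\xi(x)=\Big(\log\frac{x_1}{x_2},\ \ldots,\ \log\frac{x_{q-1}}{x_q},\ \log x_q\Big).$$

Then $x\preceq y$ if and only if $\xi(x)\le\xi(y)$ coordinatewise. Write $\xi_t=\xi(\ell^{(k)}(Y_t))$.

**Step 1: Theorem 1 applies along the path.** Let $Z^\star$ be an independent copy of $Z$, and set

$$M_t=e^tM+(e^{2t}-1)^{1/2}PZ^\star .$$

The matrices $Y_t$ and $M_t+Z$ are Gaussian with the same mean and covariance. Moreover, $PM_t=M_t$, and $M_t$ is independent of $Z$. Applying Theorem 1 conditionally on $M_t$ gives

$$\mathbb E\big[\varphi(\ell(Y_t))\{h_a(Y_t)-h_{a+1}(Y_t)\}\big]\ge0\tag{S.5}$$

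for every bounded measurable $\varphi\ge0$ and every $a\in[p-1]$. With the convention $h_{p+1}=0$, (S.5) also holds for $a=p$, since $h_p\ge0$.

**Step 2: monotonicity along the path.** For $\epsilon>0$, in the positive semidefinite order,

$$Y_t'Y_t\ \le\ Y_{t+\epsilon}'Y_{t+\epsilon}\ \le\ e^{2\epsilon}\,Y_t'Y_t .$$

Hence each $\log\ell_a(Y_t)$ is Lipschitz in $t$, with constant 2.

For each fixed $t$, we have $Y_t\in\mathcal Y$ almost surely. Since $\frac{d}{dt}(Y_tY_t')=PY_tY_t'+Y_tY_t'P$, first-order perturbation gives

$$\frac{d}{dt}\log\ell_a(Y_t)=2\psi_a'P\psi_a=2h_a(Y_t).$$

Let $g:\mathbb R^q\to\mathbb R$ be bounded, coordinatewise nondecreasing and continuously differentiable, with bounded gradient. By dominated convergence and (S.5),

$$\frac{d}{dt}\mathbb E[g(\xi_t)]=2\sum_{j=1}^q\mathbb E\big[\partial_jg(\xi_t)\{h_{k+j}(Y_t)-h_{k+j+1}(Y_t)\}\big]\ge0 .\tag{S.6}$$

**Step 3: the end of the path.** Replacing $Y$ by $Y_t$ in Lemma 4 multiplies $S_1^{-1}$ by $e^{-2t}$ and $A$ by $e^{-t}$, and leaves $W$ unchanged. By (S.1), $(Y_tY_t')^{-1}\to\operatorname{diag}(0,W^{-1})$ almost surely as $t\to\infty$.

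Therefore $\ell^{(k)}(Y_t)$ converges to the vector of eigenvalues of $W$, which is distributed as $w$. Together with (S.6), this gives

$$\mathbb E[g(\xi(\ell^{(k)}))]\le\mathbb E[g(\xi(w))].\tag{S.7}$$

**Step 4: the coupling.** By mollification, (S.7) holds for every bounded, Lipschitz, nondecreasing $g$.

Let $\mathcal U\subset\mathbb R^q$ be a nonempty closed upper set, meaning that $x\in\mathcal U$ and $y\ge x$ imply $y\in\mathcal U$. The functions $\max\{0,1-j\operatorname{dist}(\cdot,\mathcal U)\}$ are of the required type, and decrease to the indicator of $\mathcal U$ as $j\to\infty$. Thus

$$\mathbb P(\xi(\ell^{(k)})\in\mathcal U)\le\mathbb P(\xi(w)\in\mathcal U).$$

Two distributions on $\mathbb R^q$ that are ordered in this way on all closed upper sets admit a coupling that is almost surely ordered coordinatewise (Strassen, 1965; Kamae, Krengel and O'Brien, 1977, Theorem 1). This proves (i).

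**Step 5: strong signals.** Suppose that $s_k(M)\to\infty$. Then $s_k(Y_{(1)})\ge s_k(M)-\Vert Z\Vert\to\infty$ in probability. It follows that

$$\Vert S_1^{-1}\Vert=s_k(Y_{(1)})^{-2}\qquad\text{and}\qquad\Vert A\Vert\le\Vert Z\Vert/s_k(Y_{(1)})$$

both tend to zero in probability. The distribution of $W$ does not depend on $M$. By (S.1), $(YY')^{-1}-\operatorname{diag}(0,W^{-1})\to0$ in probability, and (ii) follows from the continuity of eigenvalues. $\square$

## D Proof of Theorem 3: exact size

By Assumption 2(i), we may take $\sigma=1$. Under $\mathcal H_k$, use the coupling of Theorem 2(i), and let $R=R^\star$ be independent of it. By Assumption 2(ii),

$$T(\ell^{(k)},R)\le T(w,R^\star)\quad\text{almost surely}.\tag{S.8}$$

This gives the upper bound in (i). For $k=0$ it holds with equality. For $k\ge1$, take $M=\tau J_k$ and let $\tau\to\infty$. Theorem 2(ii), the continuity of $T$ and the portmanteau theorem give

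$$\liminf_{\tau\to\infty}\mathbb P\big(T(\ell^{(k)},R)>c\big)\ge\mathbb P(T^\star>c).$$

For (ii), take the Monte Carlo draws independent of the coupling, and write $T_0^\star=T(w,R^\star)$. By (S.8),

$$\hat p_k\ge\frac{\#\{b\in\{0,\ldots,N\}:\ T_b^\star\ge T_0^\star\}}{N+1}.$$

The variables $T_0^\star,\ldots,T_N^\star$ are exchangeable, so the right-hand side is at most $\alpha$ with probability at most $\alpha$.

For (iii), let $k_0=\operatorname{rank}(M)$. If $k_0\ge p-1$, the event $\hat k>k_0$ is impossible. Otherwise it requires rejection of the true hypothesis $\mathcal H_{k_0}$, which has probability at most $\alpha$. $\square$

## E Proof of Theorem 4: failure of monotonicity

Let $g(Y)=-\ell_{k+2}/\ell_{k+1}$, which is bounded, invariant and unchanged by rescaling $Y$. The function $u(M)=\mathbb E[g(M+Z)]$ is smooth, even and invariant. Write $Q_1(M)=\operatorname{tr}(MM')$ and $Q_2(M)=\operatorname{tr}\{(MM')^2\}$.

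**Step 1: the Taylor expansion.** Invariant polynomials are symmetric polynomials in the eigenvalues of $MM'$. Thus the quadratic Taylor term $u_2$ of $u$ at zero is a multiple of $Q_1$, and the quartic term $u_4$ is a combination of $Q_2$ and $Q_1^2$.

By scale invariance, $\mathbb E[g(M+\sqrt s\,Z)]=u(M/\sqrt s)$. The heat equation at $s=1$ gives

$$\Delta u+\sum_{i,j}M_{ij}\,\partial_{ij}u=0 .$$

The terms of degree zero give $\Delta u_2=0$, so $u_2=0$. The terms of degree two then give $\Delta u_4=0$. Since $\Delta Q_2=4(n+p+1)Q_1$ and $\Delta(Q_1^2)=4(np+2)Q_1$, there is a constant $\beta$ such that

$$u(M)=u(0)+\beta H(M)+O(\Vert M\Vert^6),\qquad H=Q_2-\frac{n+p+1}{np+2}\,Q_1^2 .\tag{S.9}$$

**Step 2: the sign of $\beta$.** The polynomial $H$ is harmonic and homogeneous of degree four. The differential operator $H(\partial)$ therefore acts on the standard Gaussian density as multiplication by $H$. Hence

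$$\mathbb E[g(Z)H(Z)]=H(\partial)u(0)=\beta\,H(\partial)H .$$

The constant $H(\partial)H$ is a positively weighted sum of the squared coefficients of $H$. So $\beta$ has the sign of $\mathbb E[g(Z)H(Z)]$.

The eigenvalues of $ZZ'$ have density

$$f(\ell)\propto\prod_a\ell_a^{(n-p-1)/2}e^{-\ell_a/2}\prod_{a<b}(\ell_a-\ell_b),$$

and direct differentiation gives

$$\sum_a\frac{\partial}{\partial\ell_a}(\ell_a^2f)=\tfrac12\{(n+p+1)Q_1-Q_2\}f .$$

We integrate by parts against $g$. There are no boundary terms, because $f$ vanishes where two eigenvalues meet and $\ell_p^2f$ vanishes at $\ell_p=0$. Thus

$$\tfrac12\,\mathbb E\big[g\{Q_2-(n+p+1)Q_1\}\big]=\mathbb E\Big[\sum_a\ell_a^2\frac{\partial g}{\partial\ell_a}\Big]=\mathbb E\Big[\frac{\ell_{k+2}}{\ell_{k+1}}(\ell_{k+1}-\ell_{k+2})\Big]>0 .$$

The variable $Q_1(Z)\sim\chi^2_{np}$ is independent of $g(Z)$, so $\mathbb E[gQ_1^2]=(np+2)\,\mathbb E[gQ_1]$. The left-hand side above therefore equals $\tfrac12\mathbb E[g(Z)H(Z)]$, and $\beta>0$.

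**Step 3: equal singular values.** We have

$$H(\tau J_k)=\tau^4k\Big(1-\frac{k(n+p+1)}{np+2}\Big),$$

which is negative under the condition of the theorem. By (S.9), $u(\tau J_k)<u(0)$ for all sufficiently small $\tau>0$. Since $u=-\mathbb E[\ell_{k+2}/\ell_{k+1}]$, the result follows. $\square$
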